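\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[A short proof of the Early--Kim formula]{A short proof of the Early--Kim formula for the Ehrhart $h^*$-vector of the hypersimplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N. Early conjectured, and D. Kim proved, that the $h^*$-vector of the cross-section $x_1+\cdots+x_n=k$ of the cube $[0,r]^n$ counts $r$-hypersimplicial decorated ordered set partitions by winding number. The case $r=1$ is the hypersimplex. We give a short bijective proof for all $r$, based on one invertible move on words.
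\end{abstract}

\maketitle

\section{Introduction}

Let $r,k,n$ be positive integers with $k<rn$, and let
$$I^n_{r,k}=\{x\in[0,r]^n \mid x_1+\cdots+x_n=k\}.$$
This cross-section of a cube is a lattice polytope of dimension $n-1$. (For $k\geq rn$ it would be a point or empty.) Taking $r=1$ gives the \textit{hypersimplex} $\Delta_{k,n}$. The \textit{Ehrhart $h^*$-vector} of $I^n_{r,k}$ is defined by
$$\sum_{m\geq0}|mI^n_{r,k}\cap\Z^n|\,t^m=\frac{\sum_{d\geq0}h^*_d(I^n_{r,k})\,t^d}{(1-t)^n}.$$
Its entries are nonnegative integers \cite{Sta}, so one may ask what they count. For the hypersimplex with one facet removed, N. Li \cite{Li} gave an answer in terms of permutations. For the closed polytope, N. Early \cite{Early} proposed an answer in terms of the following objects.

A \textit{decorated ordered set partition} $P=((L_1)_{l_1},\dots,(L_p)_{l_p})$ of type $(k,n)$ is a cyclically ordered partition of $\{1,\dots,n\}$ into nonempty blocks $L_j$, each carrying a positive integer $l_j$, where $l_1+\cdots+l_p=k$. We always list the blocks so that $1\in L_1$. Picture $\Z/k\Z$ as a circle of $k$ spots, and put $L_j$ on the spot $l_1+\cdots+l_{j-1}$. Recording the spot of each element identifies these partitions with the functions
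$$f:\{1,\dots,n\}\to\Z/k\Z,\qquad f(1)=0.$$
Set $f(n+1)=0$. The \textit{winding vector} $(w_1,\dots,w_n)$ of $P$ is given by $0\leq w_i<k$ and $w_i\equiv f(i+1)-f(i) \pmod k$. The \textit{winding number} is the integer $\wind(P)=(w_1+\cdots+w_n)/k$. We call $P$ \textit{$r$-hypersimplicial} if $l_j<r|L_j|$ for every $j$.

\begin{Ex}\label{ex1}
The partition $(\{1,4,5\}_2,\{3,6\}_1,\{2,7\}_1)$ has type $(4,7)$ and is $1$-hypersimplicial. The values of $f$ are $0,3,2,0,0,2,3$, so the winding vector is $(3,3,2,0,2,1,1)$ and the winding number is $3$.
\end{Ex}

Early's conjectures \cite[Conjectures 1 and 6]{Early} were settled by D. Kim.

\begin{Th}[Kim \cite{Kim}]\label{main}
Let $0<k<rn$. For every $d\geq0$, exactly $h^*_d(I^n_{r,k})$ of the $r$-hypersimplicial decorated ordered set partitions of type $(k,n)$ have winding number $d$.
\end{Th}

In \cite{Kim}, a formula of Katzman \cite{Katz} is first reduced to an alternating sum for $h^*_d$. The same sum is then obtained from the partitions, using inclusion--exclusion over set partitions, a further cancellation, and a second winding vector. In \cite{FM}, Ferroni and McGinnis adapted this method to boxes with unequal sides. In \cite{BJ}, Bullock and Jiang gave a bijective proof for $\Delta_{2,n}$ by shelling its alcove triangulation. In \cite{Jiang}, Jiang refined the case $r=1$ to the flag $h$-numbers of the alcove triangulation. The key step there is a symmetric function identity, proved by evaluating the determinant of a transfer matrix and expanding its logarithm.

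In this paper we prove Theorem \ref{main} for all $r$ by showing that both sides lead to the same positive sum (\ref{sum}). The proof uses no alternating sums, determinants or triangulations, and the only counting formula it needs is the one for multisets. We do not treat the extensions in \cite{FM,Jiang}.

The new ingredient is Lemma \ref{lem}, together with its use in Proposition \ref{rec}. The other ingredients have precedents. For $r=1$, formula (\ref{sum}) can also be obtained by specializing \cite[Theorem 3.1]{Jiang}, and our Section 2.2 is close in spirit to the count of words in \cite[Section 4]{Jiang}. The recurrence in Proposition \ref{rec} resembles the one for Eulerian quasisymmetric functions, which Shareshian and Wachs \cite{SW} proved by a different bijection. The move (\ref{move}) is built on lowering the last letter of a word, an operation that also explains the coefficient identity \cite[Lemma 2.1]{Kim}.

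\section{Proof of Theorem \ref{main}}

Fix $r\geq1$ and a dilation factor $m\geq1$, and put $M=rm$. A pair of integers $(k,n)$ is \textit{admissible} if $0<k<rn$. We write $\N=\{0,1,2,\dots\}$, and $|x|$ for the sum of the entries of a sequence $x$.

\subsection{A recurrence for the number of lattice points}

A \textit{word} is a finite sequence of letters from $\{0,1,\dots,M\}$, and $c^j$ stands for $j$ copies of the letter $c$. For admissible $(k,n)$, let $E(k,n)$ be the number of lattice points of $mI^n_{r,k}$. These points are the words of length $n$ with sum $mk$.

\begin{Def}
Fix $n\geq 1$. A \textit{state} is a pair $(x;b)$, where $b\in\N^m$ and $x$ is a nonempty word of length $n-|b|$. The state is \textit{integral} if $m$ divides $|x|$. On integral states we define the integers
$$\lambda=\frac{|x|}{m},\qquad \mu=\frac{|x|}{m}+r|b|.$$
\end{Def}

Padding $x$ to length $n$ with $0$'s gives a word of sum $m\lambda$, and padding it with $M$'s gives a word of sum $m\mu$. Thus $0\leq\lambda\leq\mu\leq rn$. Moreover, $\lambda=0$ exactly when $x$ is all $0$'s, and $\mu=rn$ exactly when $x$ is all $M$'s. We write $\{\lambda>0\}$ for the set of integral states with $\lambda>0$, and similarly for other conditions.

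\begin{Lemma}\label{lem}
There is a bijection $\Phi:\{\lambda>0\}\to\{\mu<rn\}$ such that $\lambda(\Phi(\sigma))=\mu(\sigma)-1$ for every $\sigma$ in its domain.
\end{Lemma}

\begin{proof}
A word that is not all $0$'s can be written uniquely as $u\,c\,0^j$, where $u$ is a possibly empty word, $c>0$ is a letter, and $j\geq0$. Define a move on states by
\begin{equation}\label{move}
\varphi:\ (u\,c\,0^j;\ b_1,b_2,\dots,b_m)\ \longmapsto\ (u\,(c-1)\,M^{b_1};\ b_2,\dots,b_m,j).
\end{equation}
Likewise, a word that is not all $M$'s can be written uniquely as $u\,(c-1)\,M^i$ with $0<c\leq M$ and $i\geq0$. So $\varphi$ is a bijection from the states whose word is not all $0$'s to the states whose word is not all $M$'s. In particular, both $\varphi$ and $\varphi^{-1}$ are defined on every non-integral state.

Each move lowers $|x|$ by $1$ modulo $m$. Starting from $\{\lambda>0\}$, the first $m-1$ moves therefore lead to non-integral states, so $\varphi^m$ is defined and lands in $\{\mu<rn\}$. For the same reason $\varphi^{-m}$ is defined on $\{\mu<rn\}$ and lands in $\{\lambda>0\}$. Hence $\Phi=\varphi^m$ is a bijection between these sets. The $m$ moves use each of $b_1,\dots,b_m$ once, so they turn the sum $|x|$ into $|x|+M|b|-m=m(\mu-1)$.
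\end{proof}

\begin{Ex}
Let $r=1$, $m=3$ and $n=6$. One application of $\Phi$ is
$$(2310;\,0,2,0)\mapsto(230;\,2,0,1)\mapsto(2233;\,0,1,1)\mapsto(2232;\,1,1,0).$$
The first state has $\mu=4$ and the last has $\lambda=3$.
\end{Ex}

\begin{Prop}\label{rec}
For admissible $(k,n)$, we have
$$E(k,n)=\binom{m+n-1}{m}+\sum_{(l,a)}\binom{m+a-1}{a}E(k-l,n-a),$$
where the sum is over the admissible $(l,a)$ for which $(k-l,n-a)$ is also admissible.
\end{Prop}

\begin{proof}
By Lemma \ref{lem}, $\Phi$ restricts to a bijection between the finite sets
$$X=\{\lambda>0,\ \mu\leq k\}\qquad\text{and}\qquad Y=\{\mu<rn,\ \lambda<k\}.$$
So $X\setminus Y$ and $Y\setminus X$ have the same size. Recall that $0<k<rn$ and $\lambda\leq\mu$. Also, $\lambda=0$ implies $\mu<rn$, because the word of a state is nonempty. Therefore
$$X\setminus Y=\{\lambda=\mu=k\},\qquad Y\setminus X=\{\lambda=0\}\sqcup\{0<\lambda<k<\mu<rn\}.$$

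We count these three sets. In the first, $b=0$ and $x$ has length $n$ and sum $mk$, which gives $E(k,n)$ states. In the second, $x$ is all $0$'s and $b\in\N^m$ is any vector with $|b|\leq n-1$, which gives $\binom{m+n-1}{m}$ states. In the third, put $a=|b|$ and $l=k-\lambda$, so that $\mu=k-l+ra$. The inequalities $\lambda<k<\mu$ say that $(l,a)$ is admissible. The inequalities $0<\lambda$ and $\mu<rn$ say that $(k-l,n-a)$ is admissible. Given $(l,a)$, there are $\binom{m+a-1}{a}$ choices for $b$ and $E(k-l,n-a)$ choices for $x$.
\end{proof}

By induction on $n$, Proposition \ref{rec} gives
\begin{equation}\label{sum}
E(k,n)=\sum\binom{m+a_1-1}{m}\prod_{j=2}^{p}\binom{m+a_j-1}{a_j},
\end{equation}
summed over all sequences $(l_1,a_1),\dots,(l_p,a_p)$ of admissible pairs that add up to $(k,n)$. Indeed, the first term of the recurrence accounts for $p=1$, and the term indexed by $(l,a)$ accounts for the longer sequences that end in $(l,a)$.

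\subsection{Enumeration of decorated ordered set partitions}

We now obtain the same sum from the partitions, by unwinding the circle.

\begin{Prop}\label{unwind}
Let $(k,n)$ be admissible, and let $P$ range over the $r$-hypersimplicial decorated ordered set partitions of type $(k,n)$. Then the right side of \textup{(\ref{sum})} is the coefficient of $t^m$ in
\begin{equation}\label{series}
\frac{\sum_P t^{\wind(P)}}{(1-t)^n}.
\end{equation}
\end{Prop}

\begin{proof}
Take a multiset of $n-1$ elements of $\{0,1,\dots,mk\}$, and list it as $s_2\leq\cdots\leq s_n$. Put $s_1=0$ and $s_{n+1}=mk$. Then $f(i)=s_i \bmod k$ defines a decorated ordered set partition of type $(k,n)$. It equals a given $P$, with winding vector $w$, if and only if
$$s_{i+1}-s_i=w_i+kq_i\qquad(1\leq i\leq n)$$
for some $q\in\N^n$. The multisets giving $P$ thus correspond to the vectors $q\in\N^n$ with $|q|=m-\wind(P)$, whose number is the coefficient of $t^m$ in $t^{\wind(P)}/(1-t)^n$. So the coefficient of $t^m$ in (\ref{series}) counts the multisets whose partition is $r$-hypersimplicial.

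Group these multisets by the decorations $l_j$ and the block sizes $a_j=|L_j|$ of their partitions. Being $r$-hypersimplicial means that every $(l_j,a_j)$ is admissible. A multiset yields the sequence $(l_1,a_1),\dots,(l_p,a_p)$ exactly when, modulo $k$, it has $a_1-1$ elements congruent to $0$ and $a_j$ elements congruent to $l_1+\cdots+l_{j-1}$ for each $j\geq2$. In $\{0,1,\dots,mk\}$ the residue $0$ occurs $m+1$ times and every other residue occurs $m$ times. Choosing the elements of each residue separately gives $\binom{m+a_1-1}{m}\prod_{j=2}^p\binom{m+a_j-1}{a_j}$ multisets, as required.
\end{proof}

\begin{Ex}
For $k=m=4$, the multiset $\{3,6,8,12,14,15\}$ gives the partition of Example \ref{ex1}, with $q=(0,0,0,1,0,0,0)$. Its elements of residues $0$, $2$ and $3$ are $\{8,12\}$, $\{6,14\}$ and $\{3,15\}$.
\end{Ex}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{sum}) and Proposition \ref{unwind}, the coefficient of $t^m$ in (\ref{series}) is $|mI^n_{r,k}\cap\Z^n|$ for every $m\geq1$. This also holds for $m=0$: the only partition with winding number $0$ is the one with a single block, and it is $r$-hypersimplicial since $k<rn$. Hence (\ref{series}) is the Ehrhart series of $I^n_{r,k}$, and comparing numerators proves the theorem.
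\end{proof}

\begin{Rem}
The proof yields an explicit bijection. In Proposition \ref{rec}, start from a state of $X\setminus Y$ and apply $\Phi$ until the state leaves $X$. This is the standard way to cancel $X\cap Y$ from a bijection $X\to Y$ (compare \cite[Section 2.6]{EC1}), and it matches $X\setminus Y$ with $Y\setminus X$. Repeat with the shorter word so obtained, until a state with $\lambda=0$ is reached. The vectors $b$ produced along the way give the multiplicities in the residue classes of Proposition \ref{unwind}, from the last block to the first; the remaining elements of the multiset equal $mk$. This matches the lattice points of $mI^n_{r,k}$ with the pairs $(P,q)$ in which $P$ is $r$-hypersimplicial, $q\in\N^n$ and $\wind(P)+|q|=m$.
\end{Rem}

\end{document}
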